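\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\operatorname{mix}}}
\newcommand{\trel}{t_{\operatorname{rel}}}

\title{Polynomial mixing for lattice animals in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that lattice trees and bond animals in high dimensions reach equilibrium in polynomial time when their bonds are moved one at a time. More precisely, consider the Markov chain that deletes a random bond, provided the rest stays connected, and reattaches it at a random available position. On $\Z^d$ with $d$ large, and on sufficiently spread-out lattices with $d>8$, its worst-case mixing time is polynomial in the number $n$ of bonds. In every dimension, and also for site animals such as polyominoes, we obtain the weaker bound $n^{O(\log n)}$.

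The proof constructs a random way of growing each animal, cell by cell, under which no intermediate shape is used too often. Its only input from high dimensions is the mean-field bound on the susceptibility due to Hara and Slade.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lattice animals, the finite connected pieces of a lattice, are among the basic models of combinatorics and statistical mechanics. They include the polyominoes \cite{Kla67}, they are the possible shapes of a finite percolation cluster, and they serve as the standard model of a branched polymer \cite{LI79,Sla06}.

We consider the three usual versions. A \emph{site animal} is a finite connected set of vertices, a \emph{bond animal} is a finite connected set of bonds, and a \emph{lattice tree} is a bond animal without cycles. In each case we speak simply of an \emph{animal}, and we call its elements \emph{cells}. The underlying lattice is $\Z^d$, $d\ge2$, either with nearest-neighbor bonds or \emph{spread out} with range $L$, meaning that $x$ and $y$ are joined when $0<\|x-y\|_\infty\le L$. Let $\Omega_n$ be the set of animals with $n$ cells, taken up to translation, and let $a_n=|\Omega_n|$.

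The simplest dynamics on $\Omega_n$ is the \emph{single-cell chain}. It picks one of the $n$ cells uniformly at random, and does nothing if deleting that cell would disconnect the animal. Otherwise it deletes the cell and adds a new one, chosen uniformly among all cells whose addition produces an animal. The uniform measure is reversible for this chain. Simulations based on such moves go back at least to Stauffer \cite{Sta78}; see Janse van Rensburg and Madras \cite{JM92,JM97} for later algorithms and numerical studies. The basic question is whether the chain mixes in a number of steps polynomial in $n$. To our knowledge, no subexponential bound was known in any dimension.

More is known when either branching or self-avoidance is absent. For self-avoiding walks, the chain of Berretti and Sokal \cite{BS85}, which adds and deletes bonds at one end, was analyzed by Sokal and Thomas \cite{ST89} and by Randall and Sinclair \cite{RS00}. Their bounds are polynomial in dimension at least five. These arguments use the fact that the portion removed from a walk is a single walk. For trees not embedded in a lattice, Aldous \cite{Ald00} and Schweinsberg \cite{Sch02} bounded the relaxation time of a leaf-moving chain on cladograms. Caraceni and Stauffer \cite{CS20} treated plane trees by shrinking one tree while growing another. They used a way of deleting leaves that preserves the uniform measure exactly, in the spirit of Luczak and Winkler \cite{LW04}. Neither feature is available for animals: we know of no exact growth rule, and when a tree is dismantled the removed portion may be forced to have of order $\log n$ components.

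Our main result answers the question in high dimensions.

\begin{theorem}\label{thm:main}
Consider lattice trees or bond animals, either on the nearest-neighbor lattice with $d$ sufficiently large, or on the spread-out lattice with $d>8$ and $L$ sufficiently large. There is a constant $C$, depending only on the model, such that the single-cell chain on $\Omega_n$ satisfies
\[
\tmix(\varepsilon)\le n^{C}\log(1/\varepsilon)
\]
for all $n\ge2$ and $0<\varepsilon\le1/2$.
\end{theorem}

By the work of Fitzner and van der Hofstad \cite{FH21}, the nearest-neighbor case covers all $d\ge18$.

We deduce Theorem~\ref{thm:main} from an estimate valid for all three models in every dimension. Let $\Delta$ be the number of cells adjacent to a given cell, let $\lambda=\lim a_n^{1/n}$ be the growth constant, and set
\begin{equation}\label{eq:K}
K_N=\max\Big\{2,\ \max_{1\le r\le N}\frac1{\sqrt r}\sum_{m\le r}m^2a_m\lambda^{-m}\Big\}.
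\end{equation}
The sum is a truncation of the critical susceptibility, and $\sqrt r$ is its mean-field order.

\begin{theorem}\label{thm:general}
For site animals, bond animals and lattice trees in any dimension, the relaxation time of the single-cell chain on $\Omega_n$, $n\ge2$, satisfies
\[
\trel\le n^{C\log K_{4\Delta n}},
\]
where $C$ depends only on $\Delta$. In particular, $\tmix(1/4)\le n^{O(\log n)}$.
\end{theorem}

By comparison of Dirichlet forms, such a bound on $\trel$ also holds for any chain that is reversible for the uniform measure and performs each single-cell move with probability at least $n^{-O(1)}$. We do not obtain polynomial mixing in low dimensions, or for site animals. For polyominoes, in particular, our bound is only quasi-polynomial.

The main step is an approximate substitute for an exact growth rule (Theorem~\ref{thm:growth}). We cut an animal at a random cell into a part containing the root and a branch, and grow the two parts in turn, recursively. Losing a power of $n$ at every scale of this recursion would give $n^{O(\log n)}$, so a polynomial bound requires a constant loss per scale, uniformly over all shapes. We achieve this with two cutting rules, selected by a statistic $Z$ which is a variant of the total depth of the cells. In the mean-field case, the first rule costs a factor of order $n^{3/2}/Z$ and the second a factor of order $Z/n^{3/2}$. One of them is therefore always affordable.

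Section~\ref{sec:prelim} collects the notation and the counting estimates. In Section~\ref{sec:cuts} we define the random cut and establish its two key properties. In Section~\ref{sec:growth} we construct the growth rule and prove Theorems~\ref{thm:main} and~\ref{thm:general}. Section~\ref{sec:lower} shows that lattice trees need at least of order $n^2$ steps to mix.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $C$ denotes a constant that depends only on $\Delta$ and may change from line to line. Two sites are adjacent if they are joined by a bond, and two distinct bonds are adjacent if they share an endpoint. Thus $\Delta\ge4$. In all three models, a nonempty connected subset of an animal is an animal. We write $|A|$ for the number of cells of $A$ and $[A]$ for its translation class.

For $Y\in\Omega_{n-1}$ and $A\in\Omega_n$, let $\nu(Y,A)$ be the number of translates of $Y$ contained in a fixed representative of $A$. This is also the number of cells whose addition to $Y$ gives a translate of $A$, so $\nu(Y):=\sum_A\nu(Y,A)\le\Delta n$. The transition matrix $P$ of the single-cell chain is the sum of a nonnegative diagonal matrix and the matrix
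\[
(A,B)\longmapsto\frac1n\sum_{Y\in\Omega_{n-1}}\frac{\nu(Y,A)\,\nu(Y,B)}{\nu(Y)}.
\]
Hence $P$ is symmetric and positive semidefinite. Write $A\sim B$ if $A\ne B$ and both contain a translate of the same $Y\in\Omega_{n-1}$. In that case $P(A,B)\ge1/(\Delta n^2)$. With $\pi$ the uniform measure on $\Omega_n$, the Dirichlet form therefore satisfies
\begin{equation}\label{eq:dirichlet}
\Ecal(f,f)=\frac12\sum_{A,B}\pi(A)P(A,B)\big(f(A)-f(B)\big)^2\ge\frac1{2\Delta n^2a_n}\sum_{A\sim B}\big(f(A)-f(B)\big)^2,
\end{equation}
where the sums run over ordered pairs. The relaxation time $\trel$ is the best constant in the inequality $\var_\pi(f)\le\trel\,\Ecal(f,f)$. The mixing time $\tmix(\varepsilon)$ is the first time at which the chain is within $\varepsilon$ of $\pi$ in total variation from every starting point. Since $P$ has no negative eigenvalue, \cite[Chapter~12]{LP17} gives
\begin{equation}\label{eq:mixing}
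\tmix(\varepsilon)\le\big\lceil\trel\log(a_n/\varepsilon)\big\rceil.
\end{equation}

We next recall the classical concatenation of animals \cite{Kla67,Kle81}. Call an animal a \emph{left animal} if its lexicographically largest vertex is $0$. Call it a \emph{right animal} if its lexicographically smallest vertex is $0$ in the bond models, or $e_1$ in the site model. Every translation class has exactly one representative of each kind. If $X$ is a left animal and $Y$ is a right animal, then they have no common cell and $X\cup Y$ is an animal. Moreover, every cell of $X$ strictly precedes every cell of $Y$ in the lexicographic order, bonds being compared through their midpoints. Consequently,
\begin{equation}\label{eq:decode}
[X\cup Y]\ \text{ and }\ |X|\ \text{ determine }\ X\ \text{ and }\ Y.
\end{equation}
It follows that $a_ka_m\le a_{k+m}$. At most $\Delta^{2m}$ animals with $m$ cells contain a given cell, since each is the range of a walk around a spanning tree. Hence $\lambda=\lim a_m^{1/m}$ exists, and
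\begin{equation}\label{eq:upper}
1\le\lambda\le\Delta^2,\qquad a_m\le\lambda^m.
\end{equation}
The number of animals with $m$ cells containing a given cell $v$ is also at most $ma_m$. By \eqref{eq:K}, for every real $r\ge1$,
\begin{equation}\label{eq:branch}
\sum_{\substack{T\ni v\\ |T|\le\min(r,N)}}|T|\,\lambda^{-|T|}\le K_N\sqrt r,
\end{equation}
where the sum is over animals $T$.

The dimension enters only through the following theorem. For bond animals or lattice trees, let $V(A)$ be the vertex set of $A$, and define the susceptibility by
\[
\chi(z)=\sum_{A:\ 0\in V(A)}|V(A)|\,z^{|A|}.
\]
Its radius of convergence is $z_c=1/\lambda$.

\begin{theorem}[Hara and Slade \cite{HS90}]\label{thm:HS}
In each of the models of Theorem~\ref{thm:main}, there is a constant $c$ such that $\chi(z)\le c\,(z_c-z)^{-1/2}$ for all $0\le z<z_c$.
\end{theorem}

A \emph{rooted animal} is a pair $(A,\rho)$ with $\rho\in A$. We omit the root when it is clear. To handle cycles, we equip each rooted animal with a canonical spanning tree. Fix a total order on the cells of the lattice. For $u\in A$, let $\gamma(u)$ be the first, in the dictionary order, among the shortest paths of adjacent cells of $A$ from $\rho$ to $u$. Every segment of $\gamma(u)$ is the first shortest path in $A$ between its own endpoints, as otherwise we could substitute a better segment. In particular, the paths $\gamma(u)$ form a tree rooted at $\rho$ whose vertices are the cells of $A$.

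Let $A_v$ be the set consisting of $v$ and its descendants in this tree. A \emph{stump} of $A$ is a nonempty subset that contains all the ancestors of each of its cells.

\begin{lemma}[Consistency of the spanning trees]\label{lem:tree}
Let $(A,\rho)$ be a rooted animal, let $X$ be a stump of $A$, and let $v\in A$. The trees of $(X,\rho)$ and of $(A_v,v)$ are restrictions of the tree of $(A,\rho)$. In particular, $X_u=A_u\cap X$ for every $u\in X$.
\end{lemma}

\begin{proof}
If $u\in X$, then $\gamma(u)$ lies in $X$. If $u\in A_v$, then the segment of $\gamma(u)$ from $v$ to $u$ lies in $A_v$. Each of these is the first shortest path between its endpoints in $A$, and hence also in the smaller set.
\end{proof}

The \emph{heavy path} of $A$ starts at $\rho$ and repeatedly moves to a child with the most descendants, until it reaches a leaf. The values $|A|=s_0>s_1>\dots>s_\ell=1$ of $|A_v|$ along this path satisfy
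\begin{equation}\label{eq:heavy}
s_{i}\le\Delta s_{i+1}+1,\qquad0\le i<\ell.
\end{equation}
Our last preliminary is a variant of the splitting argument behind the known lower bounds on $a_n$; see \cite{JvR92,Bui24}.

\begin{lemma}[A good size in every range]\label{lem:size}
Let $D=(4\Delta)^7$. For every $n\ge1$, there is $m\in[n,4\Delta n]$ such that $a_m\ge\lambda^m/(Dm^3)$.
\end{lemma}

\begin{proof}
Root an animal with $m\ge2$ cells arbitrarily, and let $i$ be the first index with $s_i\le m/2$. By \eqref{eq:heavy}, $m/2<s_{i-1}\le2\Delta s_i$. So the animal is the disjoint union of two adjacent animals, each with at least $m/(4\Delta)$ cells. Two given translation classes can be placed next to each other in at most $\Delta m^2$ ways. Therefore
\[
a_m\le\Delta m^3\max_k a_ka_{m-k},
\]
where the maximum is over $k$ with $k,m-k\ge m/(4\Delta)$. The numbers $b_m=Dm^3a_m$ then satisfy $b_m\le\max_kb_kb_{m-k}$. Let $y$ be the maximum of $b_m^{1/m}$ over $n\le m\le4\Delta n$. By induction, $b_m\le y^m$ for all $m\ge n$. Letting $m\to\infty$ gives $y\ge\lambda$, as required.
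\end{proof}

\section{Random cuts of rooted animals}\label{sec:cuts}

In this section we attach to each rooted animal a random cell $v$, at which it will be cut into the stump $A\setminus A_v$ and the branch $A_v$. We need two properties. A given stump should not arise from too many animals, and a partly grown animal should nearly reveal where the cut was made.

Fix $N\ge2$, and set
\[
K=K_N,\qquad M=2\Delta^2,\qquad\theta=1-\frac1{2M},\qquad R=16\Delta M^2K.
\]
For $t\ge1$, say that a cell $v$ of a rooted animal $A$ is \emph{$t$-admissible} if $|A\setminus A_v|\ge t$, and define
\[
Z_t(A)=\sum_{v\ t\text{-admissible}}|A_v|.
\]
If $X$ is a stump of $A$ and $v\in X$, then $X_v\subseteq A_v$ and $X\setminus X_v\subseteq A\setminus A_v$ by Lemma~\ref{lem:tree}. Hence
\begin{equation}\label{eq:monotone}
Z_t(X)\le Z_t(A)\qquad\text{for every stump $X$ of $A$.}
\end{equation}

Suppose now that $|A|\ge M$. The \emph{scale} of $A$ is the unique $t\in\{1,2,4,\dots\}$ with
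\[
Mt\le|A|<2Mt.
\]
We call $A$ \emph{tall} if $Z_t(A)\ge Rt^{3/2}$, and \emph{short} otherwise. The law $c_A$ of the cut is defined as follows.
\begin{itemize}
\item If $A$ is tall, then $c_A(v)=|A_v|/Z_t(A)$ for $t$-admissible $v$, and $c_A(v)=0$ otherwise.
\item If $A$ is short, the candidates are the cells $v\neq\rho$ with $|A_v|\ge t$ whose parent $u$ is $t$-admissible. A candidate is chosen with probability proportional to $|A_u|-|A_v|$.
\end{itemize}
The next lemma shows in particular that the second rule is well defined.

\begin{lemma}[Size of the cut]\label{lem:cut}
Let $A$ have scale $t$. If $A$ is short, then the weights of the candidates sum to at least $t$. Thus every candidate $v$, with parent $u$, satisfies
\begin{equation}\label{eq:short}
c_A(v)\le\frac{|A_u|-|A_v|}{t}.
\end{equation}
Whether $A$ is tall or short, $c_A(v)>0$ implies
\begin{equation}\label{eq:sizes}
t\le|A\setminus A_v|<|A|<2Mt.
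\end{equation}
\end{lemma}

\begin{proof}
On the heavy path, let $i$ be the first index with $s_i\le|A|-t$, and let $j$ be the last index with $s_j\ge t$. By \eqref{eq:heavy},
\[
s_i\ge\frac{|A|-t}{\Delta}\ge(\Delta+1)t\qquad\text{and}\qquad s_j\le\Delta(t-1)+1\le\Delta t.
\]
Hence $i<j$. The cells with indices $i+1,\dots,j$ are candidates, and their weights sum to $s_i-s_j\ge t$. For \eqref{eq:sizes}, note that a child of a $t$-admissible cell is $t$-admissible.
\end{proof}

We will use twice the fact that an interval of the form $(s/(2M),s]$ contains at most $M$ powers of two.

\begin{proposition}[Total weight above a stump]\label{prop:stump}
There is an integer $1\le q\le C\log K$ such that, for every rooted animal $(S,\rho)$,
\[
\sum_{(A,v)}c_A(v)\,\lambda^{|S|-|A|}\Big(\frac{|S|}{|A|}\Big)^q\le\frac12.
\]
The sum runs over the animals $A$ rooted at $\rho$ with $M\le|A|\le N$, and the cells $v\in A$ with $A\setminus A_v=S$.
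\end{proposition}

\begin{proof}
We only consider pairs with $c_A(v)>0$. Such a pair is determined by the cell $v$, which is adjacent to $S$, and the animal $T=A_v$, which contains $v$. By \eqref{eq:sizes}, the scale $t$ of $A$ satisfies
\[
\frac{|S|}{2M}<t\le|S|,\qquad|T|<2Mt.
\]

Suppose first that $A$ is tall. Then
\[
c_A(v)\le\frac{|T|}{Rt^{3/2}}\le\frac{(2M)^{3/2}\,|T|}{R\,|S|^{3/2}}.
\]
There are at most $\Delta|S|$ choices of $v$. By \eqref{eq:branch}, the tall animals contribute at most
\[
\Delta|S|\cdot\frac{(2M)^{3/2}}{R\,|S|^{3/2}}\cdot K\sqrt{2M|S|}=\frac{4\Delta M^2K}{R}=\frac14.
\]

Next fix $t$ and consider the short animals of scale $t$. If at least one of them occurs in the sum, then $Z_t(S)<Rt^{3/2}$ by \eqref{eq:monotone}. Let $u\in S$ be the parent of $v$. Lemma~\ref{lem:tree} gives
\[
S_u=A_u\setminus A_v,\qquad S\setminus S_u=A\setminus A_u.
\]
So $u$ is $t$-admissible in $S$, and $c_A(v)\le|S_u|/t$ by \eqref{eq:short}. Since $|T|\ge t$, we also have $|S|/|A|\le\theta$. Given $u$, there are at most $\Delta$ choices of $v$. Given $v$, the sum of $\lambda^{-|T|}$ over the possible branches is at most $K\sqrt{2Mt}/t$, by \eqref{eq:branch} and $|T|\ge t$. These animals therefore contribute at most
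\[
\theta^q\cdot\frac{Z_t(S)}{t}\cdot\Delta\cdot\frac{K\sqrt{2Mt}}{t}\le\theta^q\,\Delta\sqrt{2M}\,RK.
\]
There are at most $M$ values of $t$, so all the short animals together contribute at most $CK^2\theta^q$. This is at most $1/4$ for a suitable $q\le C\log K$.
\end{proof}

We turn to the second property. The point of the next proposition is that the weights $\beta_X$ depend only on $X$, and not on the cells that remain to be grown.

\begin{proposition}[Locating the cut]\label{prop:locate}
For every rooted animal $X$, there are weights $\beta_X(v)\ge0$, $v\in X$, with $\sum_v\beta_X(v)\le4M^2$ and the following property. Suppose that $X$ is a stump of an animal $A$ with $|A|\ge M$, and that $v\in X$ satisfies $A\setminus A_v\subseteq X$ and $c_A(v)>0$. Then
\[
|X_v|\le\theta|X|\qquad\text{and}\qquad c_A(v)\le\beta_X(v)\,\frac{|X|}{|X_v|}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of powers of two in $(|X|/(2M),|X|]$. For $t\in\mathcal T$, put $\alpha_t(v)=|X_v|/Z_t(X)$ if $v$ is $t$-admissible in $X$, and $\alpha_t(v)=0$ otherwise. Then $\sum_v\alpha_t(v)\le1$. For a cell $v$ with parent $u$, put
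\[
\alpha_0(v)=\frac{|X_v|\,(|X_u|-|X_v|)}{|X|^2},
\]
and let $\alpha_0$ vanish at the root. The numerator counts the pairs $(y,y')$ with $y\in X_v$ and $y'\in X_u\setminus X_v$. Such a pair determines $u$, as the last common ancestor of $y$ and $y'$, and then $v$, as the child of $u$ leading to $y$. Hence $\sum_v\alpha_0(v)\le1$. We define
\[
\beta_X=2M\Big(\alpha_0+\sum_{t\in\mathcal T}\alpha_t\Big),
\]
which has total mass at most $2M(M+1)\le4M^2$.

Let $A$ and $v$ be as in the statement, and let $t$ be the scale of $A$. By Lemma~\ref{lem:tree}, $X\setminus X_v=A\setminus A_v$. It follows from \eqref{eq:sizes} that $v$ is $t$-admissible in $X$ and that
\[
t\le|X|\le|A|<2Mt.
\]
Thus $t\in\mathcal T$ and $|X_v|\le|X|-t\le\theta|X|$. If $A$ is tall, then \eqref{eq:monotone} gives
\[
c_A(v)=\frac{|A_v|}{Z_t(A)}\le\frac{2M|X|}{Z_t(X)}=2M\alpha_t(v)\,\frac{|X|}{|X_v|}.
\]
If $A$ is short and $u$ is the parent of $v$, then $A_u\setminus A_v=X_u\setminus X_v$, and \eqref{eq:short} gives
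\[
c_A(v)\le\frac{|X_u|-|X_v|}{t}\le\frac{2M(|X_u|-|X_v|)}{|X|}=2M\alpha_0(v)\,\frac{|X|}{|X_v|}.\qedhere
\]
\end{proof}

\section{Growing an animal one cell at a time}\label{sec:growth}

We now iterate the cut to order the cells of each rooted animal, and then use these orderings to connect any two states of the chain. Given an ordering of $A$, we write $A^{(k)}$ for the set of its first $k$ cells.

\begin{theorem}[Growth rule]\label{thm:growth}
Let $N\ge2$. Every rooted animal $(A,\rho)$ with at most $N$ cells can be given a random ordering, all of whose nonempty initial segments are stumps, so that the following holds. For all $1\le k\le m\le N$ and every rooted animal $(X,\rho)$ with $k$ cells,
\[
\sum_{\substack{A\ni\rho\\|A|=m}}\Prob\big(A^{(k)}=X\big)\le N^{C\log K_N}\,\lambda^{m-k}.
\]
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:cuts} and define the ordering by induction on $|A|$. If $|A|<M$, we use any fixed ordering in which parents precede their children. Otherwise we sample $v$ from $c_A$, and put $S=A\setminus A_v$ and $T=A_v$. We first list $S$ according to the rule for $(S,\rho)$, and then list $T$ according to the rule for $(T,v)$. By Lemma~\ref{lem:tree} and induction, parents precede their children, so the initial segments are stumps.

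For $X\subseteq A$, write $p_\rho(A,X)=\Prob(A^{(|X|)}=X)$. With $q$ as in Proposition~\ref{prop:stump}, define the finite quantity
\[
\Lambda(X,\rho)=\sum_{\substack{A\supseteq X\\|A|\le N}}p_\rho(A,X)\,\lambda^{|X|-|A|}\Big(\frac{|X|}{|A|}\Big)^q.
\]
Each term is at most $1$, so the animals with $|A|<M$ contribute at most $C_0:=M\Delta^{2M}$. For $|A|\ge M$, the construction gives
\begin{equation}\label{eq:recursion}
p_\rho(A,X)=\sum_{v:\ X\subseteq S}c_A(v)\,p_\rho(S,X)+\sum_{v:\ S\subsetneq X}c_A(v)\,p_v(T,X\setminus S),
\end{equation}
where $S=A\setminus A_v$ and $T=A_v$. We bound the contributions of the two sums to $\Lambda(X,\rho)$ separately.

For the first sum, we group the pairs $(A,v)$ according to $S$. By Proposition~\ref{prop:stump}, the contribution is at most
\[
\frac12\sum_{\substack{S\supseteq X\\|S|\le N}}p_\rho(S,X)\,\lambda^{|X|-|S|}\Big(\frac{|X|}{|S|}\Big)^q=\frac12\,\Lambda(X,\rho).
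\]

Consider now a nonzero term of the second sum. Then $X\setminus S$ is a stump of $(T,v)$. Hence $v\in X$, the set $X$ is a stump of $A$, and $X\setminus S=X_v$ by Lemma~\ref{lem:tree}. In particular, $X$ and $v$ determine $S$, so that $A$ is determined by $v$ and $T$. We also have
\[
|X|-|A|=|X_v|-|T|,\qquad\frac{|X|}{|A|}\le\frac{|X|}{|X_v|}\cdot\frac{|X_v|}{|T|}.
\]
Applying Proposition~\ref{prop:locate} and then summing over $T$, we bound the contribution by
\[
\sum_{v:\ |X_v|\le\theta|X|}\beta_X(v)\Big(\frac{|X|}{|X_v|}\Big)^{q+1}\Lambda(X_v,v).
\]

After moving the first contribution to the left-hand side, we arrive at
\begin{equation}\label{eq:load}
\Lambda(X,\rho)\le2C_0+8M^2\max_{v:\ |X_v|\le\theta|X|}\Big(\frac{|X|}{|X_v|}\Big)^{q+1}\Lambda(X_v,v),
\end{equation}
where an empty maximum is zero. Choose an integer $r\ge1$, depending only on $\Delta$, with $16M^2\theta^r\le1$, and put $\kappa=q+1+r$. We claim that $\Lambda(X,\rho)\le4C_0|X|^\kappa$. Indeed, if this holds for all smaller rooted animals, then \eqref{eq:load} yields
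\[
\Lambda(X,\rho)\le2C_0+8M^2\theta^r\cdot4C_0|X|^\kappa\le4C_0|X|^\kappa.
\]
Finally, keeping only the terms with $|A|=m$ in $\Lambda(X,\rho)$, we get
\[
\sum_{\substack{A\supseteq X\\|A|=m}}p_\rho(A,X)\le4C_0\,k^{\kappa}\Big(\frac mk\Big)^q\lambda^{m-k}\le4C_0N^\kappa\lambda^{m-k}.
\]
Since $\kappa\le C\log K_N$ and $N,K_N\ge2$, this proves the theorem.
\end{proof}

We deduce the bound on the relaxation time by the method of random canonical paths \cite{Sin92}. As in the treatment of plane trees in \cite{CS20}, a path shrinks its initial state while growing its final state alongside it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Theorem~\ref{thm:growth} with $N=4\Delta n$, and let $W=\Delta N^{C\log K_N}$, with the constant $C$ of that theorem. Root each left animal at a cell containing its largest vertex, and each right animal at a cell containing its smallest vertex. In the site model this cell is the vertex itself. For each kind there are at most $\Delta$ possible roots, and the stumps of a left (respectively right) animal are again left (respectively right) animals.

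Let $A$ be a uniformly random left animal with $m\le N$ cells, equipped with its random ordering. Summing over the possible roots, we find that for every set $X$ and every $0\le k\le m$,
\begin{equation}\label{eq:density}
\Prob\big(A^{(k)}=X\big)\le\frac{W\lambda^{m-k}}{a_m}.
\end{equation}
The case $k=0$ follows from \eqref{eq:upper}. The same bound holds for right animals.

Take $m$ from Lemma~\ref{lem:size} and $k=n$, and sum \eqref{eq:density} over the $a_n$ left animals with $n$ cells. This gives $1\le W\lambda^{m-n}a_n/a_m$, and hence
\begin{equation}\label{eq:count}
\frac{\lambda^n}{a_n}\le W\,\frac{\lambda^m}{a_m}\le DN^3W.
\end{equation}

Now let $A$ be a uniform left animal and $B$ a uniform right animal, both with $n$ cells, sampled and ordered independently. For $0\le k\le n$, put
\[
U_k=\big[A^{(n-k)}\cup B^{(k)}\big]\in\Omega_n.
\]
Then $U_0$ and $U_n$ are independent with law $\pi$. The animals defining $U_k$ and $U_{k+1}$ both contain the animal $A^{(n-k-1)}\cup B^{(k)}$, so either $U_k=U_{k+1}$ or $U_k\sim U_{k+1}$. By \eqref{eq:decode} and \eqref{eq:density}, every $U\in\Omega_n$ satisfies
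\[
\Prob(U_k=U)\le\frac{W\lambda^k}{a_n}\cdot\frac{W\lambda^{n-k}}{a_n}=\frac{W^2\lambda^n}{a_n^2}.
\]
For $f:\Omega_n\to\R$, the Cauchy--Schwarz inequality and \eqref{eq:dirichlet} now give
\begin{align*}
\var_\pi(f)=\frac12\,\E\big(f(U_0)-f(U_n)\big)^2&\le\frac n2\sum_{k=0}^{n-1}\E\big(f(U_k)-f(U_{k+1})\big)^2\\
&\le\frac{n^2W^2\lambda^n}{2a_n^2}\sum_{U\sim U'}\big(f(U)-f(U')\big)^2\\
&\le\Delta n^4W^2\,\frac{\lambda^n}{a_n}\,\Ecal(f,f).
\end{align*}
By \eqref{eq:count}, we conclude that $\trel\le\Delta DN^7W^3\le n^{C\log K_N}$. For the last assertion, \eqref{eq:upper} gives $K_N\le N^{5/2}$ and $\log a_n\le Cn$, and we apply \eqref{eq:mixing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A class $[A]\in\Omega_m$ has exactly $|V(A)|$ representatives containing the origin, and $|V(A)|\ge m/\Delta$. Therefore
\[
\sum_{m\ge1}m^2a_mz^m\le\Delta^2\chi(z).
\]
Given $r\ge1$, take $z=z_c(1-\frac1{2r})$, so that $z^m\ge\lambda^{-m}/2$ for all $m\le r$. Theorem~\ref{thm:HS} yields
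\[
\sum_{m\le r}m^2a_m\lambda^{-m}\le2\Delta^2c\,\sqrt{2\lambda r}.
\]
Thus $\sup_NK_N<\infty$, and the result follows from Theorem~\ref{thm:general}, \eqref{eq:mixing} and \eqref{eq:upper}.
\end{proof}

\section{A lower bound for lattice trees}\label{sec:lower}

The exponent produced by our proof is large, and we have not tried to optimize it. For trees it cannot be smaller than two, because a long straight segment can only be eroded from its ends.

\begin{proposition}[Slow erosion of a segment]\label{prop:lower}
For lattice trees in any dimension $d\ge2$, there is $c>0$ such that $\tmix(1/4)\ge cn^2$ for all large $n$.
\end{proposition}

\begin{proof}
Let $j=\lfloor\delta n\rfloor$ for a small $\delta>0$. Let $E\subseteq\Omega_n$ be the set of trees containing a straight segment of $n-j$ unit bonds in the direction $e_1$. Such a tree can be explored from the segment by repeatedly testing the first untested bond adjacent to the part already found. There are at most $\Delta n$ tests, exactly $j$ of them succeed, and their outcomes determine the tree. Hence $|E|\le\binom{\Delta n}{j}\le(3/2)^n$ if $\delta$ is small enough. Paths with steps $e_1$ and $e_2$ show that $a_n\ge2^n$, so $\pi(E)\to0$.

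Start the chain from a straight segment of $n$ unit bonds in the direction $e_1$, and run it without identifying translates. Let $I$ be the set of initial bonds that have never been deleted. As long as $I$ is a segment, deleting one of its interior bonds would disconnect the tree. So $I$ remains a segment, and at each step it loses a bond with probability at most $2/n$. After at most $jn/4$ steps, the expected number of lost bonds is at most $j/2$. By Markov's inequality, the chain is then in $E$ with probability at least $1/2$, and its distance from $\pi$ exceeds $1/4$ for large $n$.
\end{proof}

\begin{remark}
Below eight dimensions, $K_N$ is predicted to grow like a power of $N$, so Theorem~\ref{thm:general} is not expected to give a polynomial bound there. The loss occurs in Proposition~\ref{prop:stump}, where we sum over all branches without using that they must avoid the stump. Whether the single-cell chain mixes in polynomial time in low dimensions, and in particular on polyominoes, is left open.
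\end{remark}

\end{document}
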